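\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bep}{\boldsymbol{\varepsilon}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Monodromy, truncated arcs and dilatations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Consider a non-constant regular function $f$ on a smooth complex algebraic variety $X$ of dimension $d$, and a point $x$ at which $f$ vanishes. Embed a neighborhood of $x$ in an affine space. For $0<\eta\ll\ep\ll1$, the Milnor fiber $F_x$ is the part of $f^{-1}(\eta)$ lying in the closed ball of radius $\ep$ about $x$. Moving $\eta$ once around the origin gives the monodromy $M_x$. The cohomology of $F_x$ with its monodromy action is independent of the choices (see \cite{Milnor}, \cite{Dimca}), and we write
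\begin{equation}
\Lambda(M_x^m)=\sum_{j\geq0}(-1)^j\tr(M_x^m;H^j(F_x,\Qq)).
\end{equation}
Denef and Loeser found that these integers can be read off from the varieties of truncated arcs
\begin{equation}
\mathcal{X}_{m,x}=\{\varphi\in X(\Cc[t]/t^{m+1})\,;\ \varphi(0)=x,\ f(\varphi)=t^m \bmod t^{m+1}\}.
\end{equation}

\begin{theo}[\cite{DL}]\label{mt}
For all integers $m\geq1$, the Euler characteristic with compact supports of $\mathcal{X}_{m,x}$ is given by
\begin{equation}
\chi_c(\mathcal{X}_{m,x})=\Lambda(M_x^m).
\end{equation}
\end{theo}

No assumption is made on the singularities of $f$. In \cite{DL} the two sides are evaluated separately on an embedded resolution, by the change of variables of motivic integration and by A'Campo's formula \cite{AC2}. The trace formula of Nicaise and Sebag \cite{NS} and the spectral sequence of Budur, Fern\'andez de Bobadilla, L\^e and Nguyen \cite{BFLN}, which extend this work in two directions, were also obtained by resolution. Loeser \cite{seattle} asked for a geometric proof avoiding it. Hrushovski and Loeser \cite{HL} gave one, which combines Hrushovski--Kazhdan integration in valued fields with the \'etale cohomology of Berkovich spaces; see \cite{FiY} and \cite{FoY} for later developments of their method.

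We give here an elementary proof. It uses no resolution of singularities, no motivic integration, no non-archimedean analytic spaces and no sheaf theory. Its tools are Ehresmann's fibration theorem, the Mayer--Vietoris sequence, the Lefschetz fixed point theorem for compact manifolds with boundary, and the textbook facts on semialgebraic sets stated in Section \ref{prelim}.

\subsection{}
The idea is to uncover an arc one coefficient at a time. A function $t$ on a possibly singular variety has a local Lefschetz number at each of its zeros. Two facts about these numbers are needed. The first is that the number vanishes at a point where $t=uv$, with $u$ and $v$ both vanishing. Indeed, we construct a monodromy flow along which $\arg u$ and $\arg v$ both increase. Together they increase by $2\pi$, so neither makes a full turn and there is no fixed point. The second fact is that, when one blows up, the Lefschetz number at a point is the integral, with respect to $\chi_c$, of the Lefschetz numbers at the points above it.

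Now blow up $t=y_1=\dots=y_d=0$. By the first fact, the hyperplane at infinity of the exceptional $\Pp^d$ contributes nothing. What remains is an integral over $\Cc^d$, the space of possible values of $y/t$. We start from the equation $f(y)=wt^m$ near $(y,w,t)=(0,1,0)$, where the Lefschetz number is $\Lambda(M_x^m)$, and repeat this step $m$ times. The result is an integral over the arcs $a_1t+\dots+a_mt^m$, and by then the equation can be solved for $w$. One sees at once that the integrand is the characteristic function of $\mathcal{X}_{m,x}$.

\subsection{}
Both facts are known, but we prove them in full in Section \ref{local}. The first is a case of the theorem of A'Campo \cite{AC1}, whose proof he attributes to Deligne, on functions in the square of the maximal ideal. Monodromies without fixed points were constructed, using polar curves and carrousels, by L\^e \cite{Le} on smooth spaces and by Tib\u{a}r \cite{Tibar} and Gim\'enez Conejero, L\^e and Nu\~no-Ballesteros \cite{GLN} on singular ones. We only meet products $uv$, and for these a short direct argument is available. It is a two-parameter variant of the computations along curves in \cite[\S4]{Milnor}. The second fact is the principle behind \cite{AC2}, applied to modifications other than resolutions by Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}.

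The substitution $y=ta$, studied in Section \ref{dil}, is N\'eron's dilatation \cite[\S3.2]{BLR}; the link between N\'eron smoothening and monodromy is a theme of \cite{NS}. The variable $w$, which enters the proof of Theorem \ref{mt} in Section \ref{pf}, is an archimedean counterpart of the passage from $f=t$ to $\mathrm{rv}(f)=\mathrm{rv}(t)$ in \cite[\S4.2]{HL}. Our contribution is the reduction of the theorem to $m$ dilatations, together with the direct proof of the vanishing which this reduction requires. The identities in Grothendieck rings also proved in \cite{DL} and \cite{HL} are not considered here.

\section{Preliminaries on semialgebraic sets}\label{prelim}

\subsection{Euler integration}\label{euler}
Complex quasi-projective varieties are taken to be reduced, are given their classical topology, and are regarded as real semialgebraic sets. A compact semialgebraic set has a finite semialgebraic triangulation in which finitely many given closed semialgebraic subsets are subcomplexes \cite[Theorem 9.2.1]{BCR}.

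The Euler characteristic $\chi_c$ extends to an additive invariant of semialgebraic sets, with value $(-1)^k$ on an open $k$-simplex. A function is \emph{constructible} if it is a finite sum $h=\sum n_j\mathbf{1}_{A_j}$ with $n_j\in\mathbb{Z}$ and $A_j$ semialgebraic, and then $\int h\,d\chi_c=\sum n_j\chi_c(A_j)$. Fubini's theorem says that, for a semialgebraic map $g\colon A\to B$, the function $b\mapsto\chi_c(g^{-1}(b))$ is constructible and has integral $\chi_c(A)$. See \cite[Chapter 4, \S2]{vdD} and \cite{Viro}.

\subsection{Two infinitesimals}\label{inf}
Let $R$ be the field of Puiseux series in a variable $\bet$ whose coefficients are real Puiseux series in a variable $\bep$. It is real closed, since Puiseux series over a real closed field form a real closed field \cite[\S2.6]{BPR}. A nonzero element $h$ of $R[i]$ has a leading term $c\,\bep^p\bet^q$, with $c\in\Cc^\times$, found by minimizing first $q$ and then $p$. An element of $R$ has the sign of its leading coefficient. Thus $h$ is infinitesimal, that is, $|h|$ is less than every positive real number, exactly when $q>0$, or $q=0$ and $p>0$. We write $\approx$ for equality up to an infinitesimal.

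The derivations $D_1=\bep\,\partial/\partial\bep$ and $D_2=\bet\,\partial/\partial\bet$ act termwise on $R[i]$. They are $\Cc$-linear and commute with conjugation. Since $D_1h-ph$ and $D_2h-qh$ involve only non-leading monomials of $h$, we have
\begin{equation}\label{logder}
D_1h/h\approx p,\qquad D_2h/h\approx q.
\end{equation}

By a \emph{cusp} we mean a set $\Omega=\{(\ep,\eta)\in\Rr^2\,;\ 0<\ep<\ep_0,\ 0<\eta<\ep^N\}$, with $\ep_0>0$ and $N\geq1$.

\begin{lem}\label{transfer}
A first-order formula in the language of ordered fields, with real parameters, which holds in $R$ for the pair $(\bep,\bet)$, holds in $\Rr$ for all pairs in some cusp.
\end{lem}

\begin{proof}
By the Tarski--Seidenberg theorem \cite[\S2.5]{BPR}, the formula is equivalent, in both fields, to one and the same condition on the signs of finitely many real polynomials in two variables. If $N$ exceeds their degrees, then on a cusp each nonzero one is equal to its leading term times $1+O(\ep)$. For small $\ep_0$ it therefore has the same sign there as at $(\bep,\bet)$.
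\end{proof}

\section{Local Lefschetz numbers}\label{local}

\subsection{Definition of $\Lambda(Z,K)$}
By a \emph{family} we mean a complex quasi-projective variety $Z$, possibly reducible, with a regular function $t$ such that $Z\setminus t^{-1}(0)$ is smooth. For $V\subset Z$ set
\begin{equation}
V^*=V\setminus t^{-1}(0),\qquad
\widetilde V=\{(z,\tau)\in V\times\Cc\,;\ t(z)=e^\tau\}.
\end{equation}
So $\widetilde V$ is an infinite cyclic covering of $V^*$, with deck transformation $T(z,\tau)=(z,\tau-2\pi i)$. For a compact subset $K$ of $t^{-1}(0)$, put
\begin{equation}
\Psi^j(Z,K)=\varinjlim_V H^j(\widetilde V,\Qq),
\end{equation}
where $V$ runs over the neighborhoods of $K$ in $Z$. When $\Psi^\bullet(Z,K)$ has finite total dimension, we denote by $\Lambda(Z,K)$ the alternating sum of the traces of $T$ on it. For $K=\{z\}$ we write $\Lambda(Z,z)$. Components of $Z$ contained in $t^{-1}(0)$ are allowed, and have no effect on these definitions.

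\subsection{A vanishing theorem}
Let $(Z,t)$ be a family and $z_0$ a zero of $t$. Replacing $Z$ by an affine open neighborhood of $z_0$, we assume that $Z$ is closed in $\Cc^n$ and that $z_0=0$. Write $r(z)=\|z\|$. For a polynomial $h$ we use the real $1$-forms
\[
d\log|h|=\Re\frac{dh}{h},\qquad d\arg h=\Im\frac{dh}{h},\qquad
d\log r=\frac{\Re\langle dz,z\rangle}{\|z\|^2}.
\]

\begin{lem}\label{vectors}
Suppose that $t=u_1\cdots u_k$ on $Z$, where $k\geq1$ and the $u_j$ are polynomials vanishing at $0$. There is a cusp $\Omega$ such that, for every $(\ep,\eta)\in\Omega$ and every $z\in Z$ with $\|z\|\leq\ep$ and $|t(z)|=\eta$, there are vectors $\xi_1,\xi_2,\xi_3\in T_zZ$ with the following properties:
\begin{enumerate}
\item[(1)] $d\log|t|$ takes the values $0,1,0$ on $\xi_1,\xi_2,\xi_3$;
\item[(2)] if $\|z\|=\ep$, then $d\log r$ takes the values $1,0,0$ on them;
\item[(3)] $d\arg u_j(\xi_3)>0$ for all $j$.
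\end{enumerate}
\end{lem}

\begin{proof}
The space $T_zZ$ is the common kernel of the differentials of finitely many generators of the ideal of $Z$, so the condition on $(\ep,\eta)$ is first-order. By Lemma \ref{transfer}, it suffices to treat a point $z\in Z(R[i])$ with $\|z\|\leq\bep$ and $|t(z)|=\bet$.

Set $\xi_1=D_1z$ and $\xi_2=D_2z$. For every complex polynomial $h$ we have $dh(\xi_l)=D_l(h(z))$, $l=1,2$; in particular these vectors lie in $T_zZ$. Applying $D_1$ and $D_2$ to $t(z)\overline{t(z)}=\bet^2$, and to $\langle z,z\rangle=\bep^2$ when this holds, gives the values required on $\xi_1$ and $\xi_2$.

Each $u_j(z)$ is a nonzero infinitesimal. Hence, if $\bep^{p_j}\bet^{q_j}$ is its leading monomial, there is a positive integer $\nu$ with $p_j+\nu q_j>0$ for all $j$. Put
\[
\zeta=i(\xi_1+\nu\xi_2),\quad \alpha=d\log r(\zeta),\quad \beta=d\log|t|(\zeta),\quad
\xi_3=\zeta-\alpha\xi_1-\beta\xi_2.
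\]
Then (1) and (2) hold. By (\ref{logder}), applied to the nonzero coordinates of $z$ and to $t(z)$, the quotients $\|\zeta\|/\|z\|$ and $|dt(\zeta)/t(z)|$ are bounded by real numbers. So are $|\alpha|$ and $|\beta|$, which do not exceed them. Applying (\ref{logder}) to $u_j(z)$ now gives
\[
\frac{du_j(\xi_3)}{u_j(z)}\approx i(p_j+\nu q_j)-\alpha p_j-\beta q_j.
\]
Since $\alpha$ and $\beta$ lie in $R$, taking imaginary parts proves (3).
\end{proof}

\begin{prop}\label{van}
Let $(Z,t)$ and $z_0=0$ be as above.
\begin{enumerate}
\item[(1)] For $(\ep,\eta)$ in some cusp, the Milnor fiber $F=\{z\in Z\,;\ \|z\|\leq\ep,\ t(z)=\eta\}$ is a compact manifold with boundary, possibly empty, and there is an isomorphism $\Psi^\bullet(Z,z_0)\simeq H^\bullet(F,\Qq)$ taking $T$ to the monodromy. In particular $\Lambda(Z,z_0)$ is defined.
\item[(2)] If $t=uv$ in a Zariski neighborhood of $z_0$, with $u$ and $v$ regular and vanishing at $z_0$, then $\Lambda(Z,z_0)=0$.
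\end{enumerate}
\end{prop}

\begin{proof}
Take the cusp $\Omega$ of Lemma \ref{vectors}, for the single factor $t$ in case (1), and for the two factors $u,v$ (after shrinking $Z$) in case (2). In both cases $d\arg t(\xi_3)>0$. So, at the points considered in the lemma, $d\log|t|$ and $d\arg t$ are independent on $T_zZ$, and on the sphere $\|z\|=\ep$ the three forms $d\log r$, $d\log|t|$, $d\arg t$ are independent.

For $(\ep,\eta)\in\Omega$, let $V=\{z\in Z\,;\ \|z\|\leq\ep,\ |t(z)|\leq\eta\}$. By Ehresmann's theorem for manifolds with boundary, $t$ makes $V^*$ a fiber bundle over a punctured disk, with fiber $F$. Thus $\widetilde V$ is a bundle over a half-plane, and the map $\iota\colon F\to\widetilde V$, $z\mapsto(z,\log\eta)$, is a homotopy equivalence. Let $V'$ correspond to $(\ep',\eta')\in\Omega$, with $\ep'\leq\ep$ and $\eta'\leq\eta$. Since $[\ep',\ep]\times\{\eta'\}\subset\Omega$, the proper function $r$ on $t^{-1}(\eta')$ has no critical value in $[\ep',\ep]$. So the inclusion $\widetilde{V'}\subset\widetilde V$ is a homotopy equivalence on the fibers over $\log\eta'$, and hence is one itself. The sets $V'$ form a basis of neighborhoods of $z_0$, whence $\Psi^\bullet(Z,z_0)\simeq H^\bullet(F,\Qq)$.

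Consider the compact manifold with boundary $E=V\cap\{|t|=\eta\}$. At each of its points, $\xi_3$ is tangent to $E$, and to $\partial E$ if the point lies on the boundary. Extend these vectors locally to vector fields on $E$ tangent to $\partial E$, and patch them by a partition of unity. Condition (3) of the lemma being open and convex, we get a smooth vector field $\xi$ on $E$, tangent to $\partial E$, with $d\arg u_j(\xi)>0$ for all $j$. Rescale it so that $d\arg t(\xi)=1$, and let $\Phi_s$ be its flow. The monodromy is represented by $M=\Phi_{2\pi}|_F$. The maps
\[
z\longmapsto\bigl(\Phi_s(z),\ \log\eta+i(s-2\pi)\bigr),\qquad 0\leq s\leq2\pi,
\]
form a homotopy from $T\circ\iota$ to $\iota\circ M$. This proves (1).

In case (2), $\arg u$ and $\arg v$ both increase strictly along the trajectory from $z$ to $M(z)$, and their sum increases by $2\pi$. So $\arg u$ increases by an amount strictly between $0$ and $2\pi$, and $u(M(z))\neq u(z)$. Thus $M$ has no fixed point, and its Lefschetz number is zero by the Lefschetz fixed point theorem.
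\end{proof}

\subsection{An integral formula}

\begin{prop}\label{int}
Let $(Z,t)$ be a family and $K$ a compact semialgebraic subset of $t^{-1}(0)$. Then $z\mapsto\Lambda(Z,z)$ is constructible on $K$, the number $\Lambda(Z,K)$ is defined, and
\begin{equation}
\Lambda(Z,K)=\int_K\Lambda(Z,z)\,d\chi_c(z).
\end{equation}
\end{prop}

\begin{proof}
Triangulate a compact semialgebraic neighborhood $Q$ of $K$ so that $K$ and $Q\cap t^{-1}(0)$ are subcomplexes. After a barycentric subdivision, every simplex with all its vertices in $K$ lies in $K$. For an open simplex $\sigma$ of $K$, let $S_\sigma$ be its open star in $Q$, and let $S$ be the union of these stars. We claim that the natural maps
\begin{equation}\label{stars}
H^\bullet(\widetilde S_\sigma,\Qq)\to\Psi^\bullet(Z,z)\quad(z\in\sigma),
\qquad H^\bullet(\widetilde S,\Qq)\to\Psi^\bullet(Z,K)
\end{equation}
are isomorphisms.

Let $(V,L)$ be $(S_\sigma,\{z\})$ or $(S,K)$. Define $\rho\colon V\to L$ to be constant in the first case; in the second, let it discard the barycentric coordinates at vertices outside $K$ and rescale the others to have sum $1$. For $0<s\leq1$, the maps $h_s=s\,\mathrm{id}+(1-s)\rho$ are embeddings of $V$ in itself, and their images form a basis of neighborhoods of $L$. They keep each point in its open simplex, so they restrict to homeomorphisms $V^*\to h_s(V)^*$, homotopic in $V^*$ to the identity. The inclusions $h_s(V)^*\subset V^*$ are therefore homotopy equivalences, as are the induced inclusions of coverings. This proves the claim.

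By (\ref{stars}) and Proposition \ref{van}\,(1), $\widetilde S_\sigma$ has finite-dimensional cohomology, and the alternating trace $\Lambda_\sigma$ of $T$ on it equals $\Lambda(Z,z)$ for every $z\in\sigma$. The stars of the vertices of $K$ give a finite cover of $\widetilde S$ by $T$-stable open sets. The intersection of those indexed by a set of vertices is $\widetilde S_\sigma$ if these vertices span a simplex $\sigma$, and is empty otherwise. By Mayer--Vietoris, $\widetilde S$ has finite-dimensional cohomology and
$\Lambda(Z,K)=\sum_{\sigma\subset K}(-1)^{\dim\sigma}\Lambda_\sigma$, which is the stated integral.
\end{proof}

\section{Dilatations}\label{dil}

\subsection{}
Let $(Z,t)$ be a family and $y=(y_1,\dots,y_d)\colon Z\to\Cc^d$ a morphism. The \emph{dilatation} of $Z$ along $y$ is
\begin{equation}
Z^\sharp=\{(z,a)\in Z\times\Cc^d\,;\ y(z)=t(z)\,a\}.
\end{equation}
It is isomorphic to $Z$ where $t\neq0$, so $(Z^\sharp,t)$ is again a family.

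\begin{prop}\label{dilate}
If $t$ and $y$ vanish at $z_0$, then $a\mapsto\Lambda(Z^\sharp,(z_0,a))$ is constructible and
\begin{equation}
\Lambda(Z,z_0)=\int_{\Cc^d}\Lambda(Z^\sharp,(z_0,a))\,d\chi_c(a).
\end{equation}
\end{prop}

\begin{proof}
Let $Z'\subset Z\times\Pp^d$ be the closed subvariety of pairs $(z,\ell)$ such that $(t(z),y(z))$ lies on the line $\ell=[\ell_0:\dots:\ell_d]$. The projection $\pi\colon Z'\to Z$ is proper, is an isomorphism where $t\neq0$, and has fiber $K=\{z_0\}\times\Pp^d$ over $z_0$. As $V$ runs over the neighborhoods of $z_0$, the sets $\pi^{-1}(V)$ form a basis of neighborhoods of $K$, and $\widetilde{\pi^{-1}(V)}=\widetilde V$. So, by Proposition \ref{int},
\[
\Lambda(Z,z_0)=\Lambda(Z',K)=\int_{\Pp^d}\Lambda(Z',(z_0,\ell))\,d\chi_c(\ell).
\]
The chart $\ell_0\neq0$ of $Z'$ is $Z^\sharp$. At a point of $K$ with $\ell_0=0$, choose $j$ with $\ell_j\neq0$. In the corresponding chart
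\[
t=y_j\cdot(\ell_0/\ell_j),
\]
and both factors vanish at that point. The integrand is zero there by Proposition \ref{van}\,(2).
\end{proof}

\section{Proof of Theorem \ref{mt}}\label{pf}

\subsection{The families $Z_{k,\varphi}$}
Fix $m\geq1$. Shrinking $X$, we may assume that it is affine and has an \'etale morphism $c\colon X\to\Cc^d$ with $c(x)=0$. Thus $c$ is a holomorphic chart near $x$. For $0\leq k\leq m$, let $J_k\simeq\Cc^{dk}$ be the space of polynomials $a_1t+\dots+a_kt^k$ with $a_j\in\Cc^d$; in particular $J_0=\{0\}$. By means of $c$, the arcs modulo $t^{m+1}$ with origin $x$ are identified with $J_m$, and $\mathcal{X}_{m,x}$ with a closed subvariety of $J_m$.

For $\varphi\in J_k$, consider
\begin{equation}
Z_{k,\varphi}=\{(p,y,w,t)\in X\times\Cc^d\times\Cc\times\Cc\,;\ c(p)=\varphi(t)+t^ky,\ f(p)=wt^m\}.
\end{equation}
The part where $t\neq0$ is isomorphic to $X\times\Cc^\times$ by $(p,t)$, so $(Z_{k,\varphi},t)$ is a family. It contains the point $o=(x,0,1,0)$, and we set
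\[
\lambda_k(\varphi)=\Lambda(Z_{k,\varphi},o).
\]

Let $k<m$. Substituting $y=tb$, we see that the dilatation of $Z_{k,\varphi}$ along $y$ has equations $c(p)=\varphi(t)+t^{k+1}b$ and $f(p)=wt^m$. For $a\in\Cc^d$, the translation $b\mapsto b-a$ identifies it with $Z_{k+1,\varphi+at^{k+1}}$ and takes $(o,a)$ to $o$. Proposition \ref{dilate} thus reads
\begin{equation}\label{rec}
\lambda_k(\varphi)=\int_{\Cc^d}\lambda_{k+1}(\varphi+at^{k+1})\,d\chi_c(a).
\end{equation}

\subsection{Computation of $\lambda_0$ and $\lambda_m$}

\begin{lem}\label{first}
We have $\lambda_0(0)=\Lambda(M_x^m)$.
\end{lem}

\begin{proof}
On $Z_{0,0}$ we have $y=c(p)$ and, near $o$, $t^m=f(p)/w$. So the sets $V=\{p\in U,\ w\in\Delta\}$, with $U$ a neighborhood of $x$ and $\Delta$ a small disk about $1$, form a basis of neighborhoods of $o$. Let $\widetilde U$ be the covering attached to $U$ in the family $(X,f)$. With the principal branch of the logarithm on $\Delta$, the map
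\[
(p,w,\tau)\longmapsto\bigl((p,\ m\tau+\log w),\ w\bigr)
\]
is a homeomorphism from $\widetilde V=\{(p,w,\tau)\in U\times\Delta\times\Cc\,;\ f(p)=we^{m\tau}\}$ onto $\widetilde U\times\Delta$. It takes $T$ to $T^m\times\mathrm{id}$ and is compatible with shrinking $U$ and $\Delta$. Hence $\lambda_0(0)$ is the alternating trace of $T^m$ on $\Psi^\bullet(X,x)$, which is $\Lambda(M_x^m)$ by Proposition \ref{van}\,(1).
\end{proof}

\begin{lem}\label{last}
The function $\lambda_m$ on $J_m$ is the characteristic function of $\mathcal{X}_{m,x}$.
\end{lem}

\begin{proof}
Use the chart $c$ to regard $f$ as a holomorphic function near $0\in\Cc^d$, and to eliminate $p$ near $o$. For $\varphi\in J_m$, Taylor's formula gives
\[
f(\varphi(t)+t^my)=f(\varphi(t))+t^mg(y,t),
\]
with $g$ holomorphic near the origin and $g(0,0)=0$. Near $o$, the part of $Z_{m,\varphi}$ where $t\neq0$ is therefore the graph
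\begin{equation}\label{graph}
w=t^{-m}f(\varphi(t))+g(y,t).
\end{equation}
As $(y,t)\to0$, the right-hand side has a limit in $\Cc\cup\{\infty\}$, and this limit is $1$ if and only if $\varphi\in\mathcal{X}_{m,x}$.

If the limit is not $1$, then $\widetilde V$ is empty for all small neighborhoods $V$ of $o$, and $\lambda_m(\varphi)=0$. If it is $1$, consider the neighborhoods $V$ defined by $|w-1|<\delta'$, $\|y\|<\delta$ and $|t|<\delta$, where $\delta$ is so small that on the graph (\ref{graph}) the first inequality follows from the other two. They form a basis of neighborhoods of $o$. For each of them, $\widetilde V$ is the product of the ball $\|y\|<\delta$ and the half-plane $\Re\tau<\log\delta$. It is contractible, so $\lambda_m(\varphi)=1$.
\end{proof}

\subsection{End of the proof}
For $0\leq k\leq m$ and $\varphi\in J_k$, we have
\begin{equation}
\lambda_k(\varphi)=\chi_c\bigl(\{\psi\in\mathcal{X}_{m,x}\,;\ \psi=\varphi\bmod t^{k+1}\}\bigr).
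\end{equation}
Indeed, for $k=m$ this is Lemma \ref{last}. The step from $k+1$ to $k$ follows from (\ref{rec}) and Fubini's theorem (\S\ref{euler}), applied to the map sending $\psi$ to its coefficient of $t^{k+1}$. Taking $k=0$ and using Lemma \ref{first}, we obtain
\[
\Lambda(M_x^m)=\lambda_0(0)=\chi_c(\mathcal{X}_{m,x}),
\]
which proves Theorem \ref{mt}. \qed

\end{document}
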